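\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{convention}[theorem]{Convention}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbL}{\mathbb L}
\newcommand{\cE}{\mathscr E}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Rang}{\operatorname{Rang}}
\newcommand{\fld}{\operatorname{fld}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\uf}{{\rm uf}}
\newcommand{\ruf}{{\rm ruf}}
\newcommand{\lup}{{\rm l.u.p.}}
\newcommand{\rest}{{\restriction}}
\newcommand{\clause}[2]{\medskip\noindent
  \underline{Clause $(#1)\Rightarrow$ Clause $(#2)$}:\par\nopagebreak}

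\begin{document}

\title{Isomorphic limit ultrapowers, coordinate by coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03C75; Secondary: 03C20, 03C55}
\keywords{infinitary logic, compact cardinals, limit ultrapowers, games}

\begin{abstract}
Let $\theta$ be strongly compact. Shelah proved that
$\bbL^1_\theta$-equivalence amounts to having isomorphic $\omega$-iterated
ultrapowers by $\theta$-complete ultrafilters, and gave three further
equivalent conditions. We give a short self-contained proof of the whole
theorem. Each direction comes from running a winning strategy at every
coordinate of a limit ultrapower. We need no infinitary formulas, no union
lemma, no L\"owenheim--Skolem argument and no nonstandard model of set theory.
The proof also shows that, for such $\theta$, the transitive closure can be
left out of the definition of $\bbL^1_\theta$-equivalence.
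\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction, pg.~\pageref{s0}

\noindent \S(0A)\quad Background and results, pg.~\pageref{s0A}

\noindent \S(0B)\quad Preliminaries, pg.~\pageref{s0B}
\smallskip

\noindent \S1\quad Characterizing equivalence by coordinatewise plays,
pg.~\pageref{s1}
\begin{quote}
[We state and prove the theorem. A clock that decreases forever in the limit
ultrapower yields an isomorphism. Conversely, an isomorphism turns a winning
strategy of the anti-isomorphism player into a decreasing sequence of true
ordinals.]
\end{quote}

\section{Introduction}\label{s0}

\subsection*{(0A) Background and results}\label{s0A}

Elementary equivalence can be described by isomorphism of ultrapowers (Keisler
\cite{Ke61} under GCH, Shelah \cite{Sh71} in ZFC), or of iterated ultrapowers
(Kochen \cite{Ko61}). Limit ultrapowers are due to Keisler \cite{Ke63}. Hodges
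and Shelah \cite{HS81} related $\theta$-complete ultrapowers to games.

The logic $\bbL^1_\theta$ of \cite{Sh12} is defined by an
Ehrenfeucht--Fra\"iss\'e game with an ordinal clock, in which the isomorphism
player may postpone her answers. Two models are equivalent if, for each choice
of the parameters, they are joined by a finite chain of models in which she
wins every link. For compact $\theta$, Shelah \cite[Theorem 1.5]{Sh21}
characterized this relation in four ways by iterated and limit ultrapowers.
These are clauses (b)--(e) of Theorem \ref{main} below.

We know of two earlier proofs. To get an isomorphism, Shelah bounds the sizes
of the intermediate models of the chains, forms their limit ultraproducts, and
builds an isomorphism for each link by playing at every coordinate. Kivim\"aki
and Veli\v{c}kovi\'c \cite{KV23} gave a simplified proof of
(a)$\Leftrightarrow$(c), which plays a single game inside an ill-founded
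iterated ultrapower of some $H(\chi)$. It is written under the simplifying
assumptions that the vocabulary is relational and of size $<\theta$, and that
the chains have one link. For the converse, both papers use \L o\'s's theorem
for $\bbL_{\theta,\theta}$ and then quote the union lemma, the ``Crucial
Claim'' \cite[2.11]{Sh12}. That lemma says that the union of an
$\bbL_{\theta,\theta}$-elementary $\omega$-chain is
$\bbL^1_\theta$-equivalent to the members of the chain.

We prove the full theorem, with two changes.
\begin{enumerate}
\item[(A)] The converse is proved directly. If the anti-isomorphism player had
a winning strategy, we could run it at every coordinate and answer it with the
given isomorphism. By $\theta$-completeness each of his clock moves would be
constant almost everywhere, so we would get an infinite decreasing sequence of
ordinals. This replaces the union lemma and all use of $\bbL_{\theta,\theta}$.
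\item[(B)] In the forward direction the links of a chain are played together,
and the resulting maps are composed before we pass to the limit. The
intermediate models then need no size bound and no ultraproduct.
\end{enumerate}
Apart from the definition of compactness, we use only \L o\'s's theorem for
quantifier-free formulas and the determinacy of games whose plays are all
finite \cite{GS53}. Argument (A) yields a chain with one link, which is the
additional clause (f).

Several ingredients are not new. Coordinatewise play for the isomorphism
player, with the clock and the challenges read off a niceness witness, is from
\cite{Sh21}. The three routine implications
(e)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b) also follow that paper.
Postponing an element until the stage at which it appears is the idea behind
the union lemma of \cite{Sh12}.

\subsection*{(0B) Preliminaries}\label{s0B}

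The notions defined here are those of \cite{Sh12,Sh21}, in condensed notation.

\begin{hypothesis}\label{hyp}
The cardinal $\theta>\aleph_0$ is (strongly) compact. Thus for each
$\lambda\ge\theta$ some $\theta$-complete ultrafilter on $[\lambda]^{<\theta}$
is fine, that is, contains $\{u:\xi\in u\}$ for every $\xi<\lambda$.
\end{hypothesis}

\begin{notation}
A vocabulary $\tau$ may have any size and may contain function symbols. All
arities are finite. Formulas are first order. A \emph{partial isomorphism} is a
partial one-to-one map $g$ preserving all quantifier-free formulas, and
$\fld(g)=\Dom(g)\cup\Rang(g)$. Models being compared are taken to have disjoint
universes.
\end{notation}

\begin{definition}
1) $\uf_\theta(I)$ consists of the non-principal $\theta$-complete ultrafilters
on $I$. An ultrafilter $D$ on $I$ is \emph{$(\lambda,\theta)$-regular} if there
are $u_t\in[\lambda]^{<\theta}$, for $t\in I$, with $\{t:\xi\in u_t\}\in D$ for
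each $\xi<\lambda$. The $(\lambda,\theta)$-regular members of $\uf_\theta(I)$
form $\ruf_{\lambda,\theta}(I)$.

\noindent 2) A triple $\mathbf x=(I,D,\cE)$ is a \emph{l.u.f.t.} if $D$ is a
filter on $I$, $\cE$ is a family of equivalence relations on $I$ directed under
refinement, and for each $E\in\cE$ the members of $D$ which are unions of
$E$-classes induce a $\theta$-complete ultrafilter $D/E$ on $I/E$. It is a
\emph{$(\theta,\theta)$-l.u.f.t.} if any fewer than $\theta$ members of $\cE$
have a common refinement in $\cE$.

\noindent 3) The \emph{limit ultrapower} $\lup_{\mathbf x}(M)=M^I_D|\cE$ is the
submodel of $M^I/D$ formed by the $f/D$ with $f$ constant on the classes of
some $E\in\cE$.
\end{definition}

\begin{convention}\label{levels}
In all our triples $\cE$ is an increasing union $\bigcup_{n<\omega}\cE_n$,
where each $(I,D,\cE_n)$ is a $(\theta,\theta)$-l.u.f.t. When
$\cE=\{E_n:n<\omega\}$ and each $E_{n+1}$ refines $E_n$, we take
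$\cE_n=\{E_0,\dots,E_n\}$.

A function of $s\in I$, or a statement about $s$, \emph{has level $n$} if it is
constant on the classes of some $E\in\cE_n$. It then has all higher levels too.
It is \emph{adapted} if it has some level. ``Almost everywhere'' (a.e.) means
on a set in $D$. A function defined only a.e.\ gets a dummy value elsewhere.
\end{convention}

\begin{observation}\label{obs}
1) A function of $s$ determined by the values at $s$ of fewer than $\theta$
functions of level $n$ has level $n$.

\noindent 2) An adapted function whose value lies a.e.\ in a fixed set of size
$<\theta$ is constant a.e.

\noindent 3) If fewer than $\theta$ statements of level $n$ each hold a.e.,
then so does their conjunction.

\noindent 4) If $\varphi$ is quantifier-free and $f_1,\dots,f_m:I\to M$ are
adapted, then $M^I_D|\cE\models\varphi[f_1/D,\dots,f_m/D]$ iff
$M\models\varphi[f_1(s),\dots,f_m(s)]$ a.e.
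\end{observation}

\begin{proof}
In each part, take one $E\in\cE_n$, for the relevant $n$, on whose classes all
the data are constant. This gives (1). Parts (2) and (3) hold because $D/E$ is
a $\theta$-complete ultrafilter, and (4) is \L o\'s's theorem for $D/E$.
\end{proof}

\begin{definition}\label{game}
Let $\mu$ be an infinite cardinal and $\alpha$ an ordinal. The game
$\Game_{\mu,\alpha}[M_1,M_2]$ is played by the anti-isomorphism player AIS and
the isomorphism player ISO.

An \emph{$n$-state} is a pair $(g,h)$, where $h$ maps at most $\mu$ elements of
$M_1\cup M_2$ into $\omega$, $g$ is a partial isomorphism from $M_1$ to $M_2$,
and $h(a)$ is defined and $<n$ for all $a\in\fld(g)$. One should read $h(a)$ as
the time at which $a$ falls due.

A play starts with $\beta_0=\alpha$ and $(g_0,h_0)=(\emptyset,\emptyset)$; ISO
loses at once if this is not a state. In move $n$, AIS names an ordinal
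$\beta_{n+1}<\beta_n$, a side $\iota\in\{1,2\}$ and a set
$A\in[M_\iota]^{\le\mu}$. ISO replies with an $(n+1)$-state
$(g_{n+1},h_{n+1})$ such that $g_n\subseteq g_{n+1}$, $h_n\subseteq h_{n+1}$
and:
\begin{enumerate}
\item[(i)] $\Dom(h_{n+1})=\Dom(h_n)\cup A\cup\fld(g_{n+1})$;
\item[(ii)] $h_{n+1}(a)>n$ for $a\in A\setminus\Dom(h_n)$;
\item[(iii)] $\fld(g_{n+1})\cap M_\iota=
\{a\in\Dom(h_n)\cap M_\iota:h_n(a)\le n\}$.
\end{enumerate}
A player with no legal move loses. Every play is finite, so one of the players
has a winning strategy.
\end{definition}

\begin{definition}\label{equiv}
Call $(\tau_*,\mu,\alpha)$ a \emph{parameter triple} for $\tau$ if
$\aleph_0\le\mu<\theta$, $\alpha<\mu^+$ and $\tau_*\in[\tau]^{\le\mu}$. Two
$\tau$-models $M_1,M_2$ are \emph{$\bbL^1_\theta$-equivalent} if for every
parameter triple there are $\tau_*$-models
\[
M_1\rest\tau_*=N_0,\ N_1,\ \dots,\ N_k=M_2\rest\tau_*
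\]
such that ISO has a winning strategy in $\Game_{\mu,\alpha}[N_i,N_{i+1}]$ for
each $i<k$.
\end{definition}

\section{Characterizing equivalence by coordinatewise plays}\label{s1}

The statement uses two more notions from \cite{Sh21}.

\begin{definition}
Given $D_n\in\uf_\theta(I_n)$ for $n<\omega$, put $M^{(0)}=M$ and
$M^{(n+1)}=(M^{(n)})^{I_n}/D_n$. The \emph{$\omega$-iterated ultrapower}
$M^{(\omega)}$ is the union of these models along the diagonal embeddings.
\end{definition}

\begin{definition}\label{nice}
Let $(I,D,\{E_n:n<\omega\})$ be a l.u.f.t.\ and let $\lambda_n$, for
$n<\omega$, be cardinals. A \emph{niceness witness} is a family
$\langle w_{s,n},\gamma_{s,n}:s\in I,\ n<\omega\rangle$ such that:
\begin{enumerate}
\item[(a)] $w_{s,n}\in[\lambda_n]^{<\theta}$ and $\gamma_{s,n}<\theta$ depend
only on $n$ and $s/E_n$;
\item[(b)] $w_{s,0}$ is infinite and $|w_{s,n+1}|\le|w_{s,n}|$;
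\item[(c)] $\gamma_{s,n+1}<\gamma_{s,n}$ unless $\gamma_{s,n+1}=0$, and
$w_{s,n}=\emptyset$ whenever $\gamma_{s,n}=0$;
\item[(d)] each $u\in[\lambda_n]^{<\theta}$ is included in $w_{s,n}$ a.e.
\end{enumerate}
\end{definition}

\begin{theorem}[Shelah, for (a)--(e)]\label{main}
For $\theta$ compact and $\tau$-models $M_1,M_2$, these conditions are
equivalent.
\begin{enumerate}
\item[(a)] $M_1$ and $M_2$ are $\bbL^1_\theta$-equivalent.
\item[(b)] $(M_1)^I_D|\cE\cong(M_2)^I_D|\cE$ for some $I,D$ and some increasing
union $\cE=\bigcup_{n<\omega}\cE_n$ with each $(I,D,\cE_n)$ a
$(\theta,\theta)$-l.u.f.t.
\item[(c)] $M_1^{(\omega)}\cong M_2^{(\omega)}$ for some sequence of
ultrafilters $D_n\in\uf_\theta(I_n)$.
\item[(d)] $M_1^{(\omega)}\cong M_2^{(\omega)}$ for every sequence
$D_n\in\ruf_{\lambda_n,\theta}(I_n)$ such that, for all $n$,
\[
\|M_1\|+\|M_2\|+|\tau|<\lambda_n\le|I_n|
\quad\text{and}\quad 2^{|I_n|}\le\lambda_{n+1}.
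\]
\item[(e)] $\lup_{\mathbf x}(M_1)\cong\lup_{\mathbf x}(M_2)$ whenever
$\mathbf x=(I,D,\{E_n:n<\omega\})$ is a l.u.f.t.\ with a niceness witness for
$\langle\lambda_n:n<\omega\rangle$, where
$\lambda_0\ge\|M_1\|+\|M_2\|+|\tau|$ and, for all $n$, $E_{n+1}$ refines $E_n$,
$D/E_n$ is $(\lambda_n,\theta)$-regular and $2^{|I/E_n|}\le\lambda_{n+1}$.
\item[(f)] For every parameter triple, ISO has a winning strategy in the game
$\Game_{\mu,\alpha}[M_1\rest\tau_*,M_2\rest\tau_*]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (f) implies (a). The five implications below close the circle.

\clause{b}{f}
Fix a parameter triple and pass to the $\tau_*$-reducts, so that
$|\tau|\le\mu$. Let $M^*_\ell=(M_\ell)^I_D|\cE$, let $\pi:M^*_1\to M^*_2$ be an
isomorphism, and put
\[
\Game=\Game_{\mu,\alpha}[M_1,M_2],\qquad
\Game^*=\Game_{\mu,\alpha}[M^*_1,M^*_2].
\]
By \ref{obs}(4) the four models satisfy the same quantifier-free sentences, so
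both games start from a state.

For each $a\in M^*_1\cup M^*_2$ fix a representative of least possible level,
and let $e_s(a)$ be its value at $s$. We say that $a$ has level $n$ if this
representative does.
\begin{enumerate}
\item[$(*)_1$] If $B$ is a set of at most $\mu$ elements of level $n$, then for
a.e.\ $s$ and for $\ell=1,2$, the map $e_s\rest(B\cap M^*_\ell)$ is a partial
isomorphism from $M^*_\ell$ to $M_\ell$.
\end{enumerate}
[Why? There are at most $\mu$ quantifier-free formulas with parameters from
$B$. Apply \ref{obs}(4) to each of them, and then \ref{obs}(3).]
\begin{enumerate}
\item[$(*)_2$] If $s\mapsto A_s\in[M_\iota]^{\le\mu}$ has level $n$, then some
set $A\subseteq M^*_\iota$ of at most $\mu$ elements of level $n$ satisfies
$e_s[A]=A_s$ a.e.
\end{enumerate}
[Why? By \ref{obs}(2), $|A_s|$ is a.e.\ a constant $\nu$. Write
$A_s=\{f_\xi(s):\xi<\nu\}$ a.e., with each $f_\xi$ of level $n$. Take
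$A=\{f_\xi/D:\xi<\nu\}$ and use \ref{obs}(3).]
\begin{enumerate}
\item[$(*)_3$] ISO has a winning strategy in $\Game^*$ whose reply in move $n$
adds to $\Dom(h_n)\cup A$ only elements of level $n$.
\end{enumerate}
[Why? Let $a'$ be the partner of $a$ under $\pi$ or $\pi^{-1}$, and let
$r(a)=r(a')$ be the least level that both have. In move $n$, ISO gives each new
$a\in A$ the value $\max\{n+1,r(a)\}$. She matches each $a\in M^*_\iota$ having
$h_n(a)\le n$ with $a'$, and gives $a'$ the value $n$ if it has none yet.
Inductively,
\[
r(a)\le h_n(a)\le\max\{n,r(a)\}\qquad\text{for all }a\in\Dom(h_n).
\]
So if $h_n(a)\le n$ then $r(a')\le n$. Hence a partner $a'$ used in move $n$
has level $n$, and its value, old or new, is at most $n$. Thus the reply is
legal and the displayed inequalities persist.]

Suppose now that AIS has a winning strategy $\mathbf{st}$ in $\Game$. We build
an infinite play of $\Game^*$, which is impossible because the $\beta_n$
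decrease. ISO follows $(*)_3$, and we maintain:
\begin{enumerate}
\item[$(*)_4$] all elements of $\Dom(h_n)$ have level $n$, and for a.e.\ $s$
the map $e_s$ carries the first $n$ moves to a legal partial play of $\Game$ in
which AIS follows $\mathbf{st}$.
\end{enumerate}
This is clear for $n=0$. Assume it for $n$. Since $\mathbf{st}$ is winning, it
supplies a legal next move $(\beta(s),\iota(s),A_s)$ for a.e.\ $s$. This move is
determined by $\langle e_s(a):a\in\Dom(h_n)\rangle$, so it has level $n$ by
\ref{obs}(1). As $\alpha<\theta$, \ref{obs}(2) shows that $\beta(s)$ and
$\iota(s)$ are a.e.\ equal to constants $\beta_{n+1}<\beta_n$ and $\iota$.

Let AIS play $(\beta_{n+1},\iota,A)$ in $\Game^*$, with $A$ from $(*)_2$. After
ISO's reply all elements of $\Dom(h_{n+1})$ have level $n$. By $(*)_1$ for this
set, $e_s$ carries her reply to a legal reply in $\Game$ for a.e.\ $s$. So
$(*)_4$ holds for $n+1$.

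Thus AIS has no winning strategy in $\Game$, and therefore ISO has one.

\clause{c}{b}
This is the usual product of ultrafilters; compare \cite[\S6.5]{CK90}. Let
$I=\prod_nI_n$, and let $E_n$ be agreement on the coordinates $0,\dots,n$. Call
a union $Y$ of $E_n$-classes \emph{large} if
\[
(\forall^{D_n}s(n))\cdots(\forall^{D_0}s(0))\ [s\in Y],
\]
where $\forall^{D_m}$ means ``for a set of values in $D_m$''. Increasing $n$
only adds vacuous quantifiers, so the large sets generate a filter $D$. Each
quantifier commutes with negation and with conjunctions of size $<\theta$.
Hence $\mathbf x=(I,D,\{E_n:n<\omega\})$ is a l.u.f.t.\ as in \ref{levels}, and
it suffices to see:
\begin{enumerate}
\item[$(*)_5$] $\lup_{\mathbf x}(M)\cong M^{(\omega)}$ for every model $M$.
\end{enumerate}
[Why? Read an $M$-valued function of $s(0),\dots,s(n)$ as a function of $s(n)$
whose values are functions of the earlier coordinates. By induction on $n$,
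such functions name exactly the elements of $M^{(n+1)}$, and an atomic formula
holds of the named elements iff it holds a.e. The diagonal embedding
corresponds to adding the dummy variable $s(n+1)$.]

\clause{d}{c}
Take $\lambda_0>\theta+\|M_1\|+\|M_2\|+|\tau|$, $I_n=[\lambda_n]^{<\theta}$ and
$\lambda_{n+1}=2^{|I_n|}$. The fine ultrafilters given by \ref{hyp} lie in
$\ruf_{\lambda_n,\theta}(I_n)$, so (d) applies to them.

\clause{e}{d}
Given $\langle D_n:n<\omega\rangle$ as in (d), form $\mathbf x$ as above. Then
$|I/E_n|=|I_n|$ and $D/E_n$ is $(\lambda_n,\theta)$-regular. As $D_0$ is
non-principal, $|I_0|\ge\theta$, so $\lambda_n\ge\theta$ for $n\ge1$. Omitting
$E_0$ does not change the limit ultrapower. By (e) and $(*)_5$, it is therefore
enough to find a niceness witness with indices starting at $n=1$.

For $n\ge1$ let $\langle u^n_t:t\in I_n\rangle$ show that $D_n$ is
$(\lambda_n,\theta)$-regular; we may assume $\omega\subseteq u^n_t$. Put
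$\delta_{s,n}=\otp(u^n_{s(n)})$ and
\[
(w_{s,n},\gamma_{s,n})=
\begin{cases}
(u^n_{s(n)},\delta_{s,n})&\text{if }\delta_{s,1}>\dots>\delta_{s,n},\\
(\emptyset,0)&\text{otherwise.}
\end{cases}
\]
Clauses (a)--(c) of \ref{nice} are immediate. For each $\varepsilon<\theta$ we
have $\{t:\varepsilon+1\subseteq u^n_t\}\in D_n$. Since $s(n+1)$ is quantified
before $s(n)$, it follows that $\delta_{s,n}>\delta_{s,n+1}$ a.e. So
$w_{s,n}=u^n_{s(n)}$ a.e., which gives \ref{nice}(d).

\clause{a}{e}
Let $\mathbf x$ and the witness be as in (e).
\begin{enumerate}
\item[$(*)_6$] For each $n$, we have $\gamma_{s,0}>\dots>\gamma_{s,n}$ a.e.,
and at most $\lambda_{n+1}$ functions from $I$ to $M_1\cup M_2$ have level $n$.
\end{enumerate}
[Why? The first part follows from \ref{nice}(c), as $w_{s,n}\ne\emptyset$ a.e.
It implies $|I/E_0|\ge\theta$: otherwise \ref{obs}(2) makes $\gamma_{s,0}$, and
then every $\gamma_{s,n}$, constant a.e., and these constants decrease. Since
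$\lambda_0=\bigcup_sw_{s,0}$, we get $\lambda_0\le|I/E_0|$. So there are at
most $\lambda_0^{|I/E_n|}\le2^{|I/E_n|}\le\lambda_{n+1}$ such functions.]

List those functions as $\langle f_{n,\xi}:\xi<\lambda_{n+1}\rangle$, and
regard $\tau$ as a subset of $\lambda_0$. Put
\[
X_{s,n}=\{f_{n,\xi}(s):\xi\in w_{s,n+1}\},\qquad
\tau_s=\tau\cap w_{s,0},\qquad \mu_s=|w_{s,0}|+|\gamma_{s,0}|.
\]
Then $|X_{s,n}|\le\mu_s$, and $(\tau_s,\mu_s,\gamma_{s,0})$ is a parameter
triple of level $0$. For this triple, (a) gives pairwise disjoint models
\[
M_1\rest\tau_s=N_{s,0},\ N_{s,1},\ \dots,\ N_{s,k(s)}=M_2\rest\tau_s
\]
and a winning strategy for ISO in each link. Choose all of this to depend only
on $s/E_0$. By \ref{obs}(2), $k(s)$ is a.e.\ a constant $k$.

At each such $s$ we play the $k$ games together, for as long as the
$\gamma_{s,n}$ decrease. Let $(g^i_{s,n},h^i_{s,n})$ be the $n$-state of the
game between $N_{s,i}$ and $N_{s,i+1}$, and put
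\[
Z_{s,n}=X_{s,n}\cup\bigcup_{i<k}\Dom(h^i_{s,n}),
\]
a set of size at most $\mu_s$. In move $n$ of each game, AIS names the ordinal
$\gamma_{s,n+1}$, the first model if $n$ is even and the second if $n$ is odd,
and the part of $Z_{s,n}$ in that model. ISO follows her strategies. By
$(*)_6$ and induction, the $n$-states are defined a.e.\ and have level $n$.

Call an adapted function $f$ \emph{reached} if, for each large enough $n$, we
have $f(s)\in Z_{s,n}$ a.e. By \ref{nice}(d), every adapted function into
$M_1\cup M_2$ is reached.
\begin{enumerate}
\item[$(*)_7$] If $i<k$, $f$ is reached and $f(s)\in N_{s,i}$ a.e., then for
some $n$ the function $s\mapsto g^i_{s,n}(f(s))$ is defined a.e.\ and is
reached. The same holds with $N_{s,i+1}$ and $(g^i_{s,n})^{-1}$.
\end{enumerate}
[Why? For some even $m$, the set named in move $m$ of game $i$ contains $f(s)$
a.e. The due time $h^i_{s,m+1}(f(s))$ is an adapted function into $\omega$, so
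it is a.e.\ a constant $d$. By \ref{game}(iii), any even move after both $m$
and $d$ matches $f(s)$ a.e. The partner of $f(s)$ is an adapted function of
$s$. From then on it stays in $\Dom(h^i_{s,n})\subseteq Z_{s,n}$. For the other
direction use odd moves.]

The composites $g_{s,n}=g^{k-1}_{s,n}\circ\dots\circ g^0_{s,n}$ are partial
isomorphisms from $M_1\rest\tau_s$ to $M_2\rest\tau_s$, and they increase with
$n$. For adapted $f_1:I\to M_1$ and $f_2:I\to M_2$, put
\[
(f_1/D,f_2/D)\in\pi\quad\text{iff}\quad
\text{for some $n$, }\ g_{s,n}(f_1(s))=f_2(s)\text{ a.e.}
\]
One $n$ serves for any finitely many pairs, and each symbol of $\tau$ lies in
$\tau_s$ a.e. So by \ref{obs}(4), $\pi$ preserves all quantifier-free formulas.
In particular it is a one-to-one function. Applying $(*)_7$ $k$ times in each
direction shows that $\pi$ is total and onto. Hence it is an isomorphism from
$\lup_{\mathbf x}(M_1)$ onto $\lup_{\mathbf x}(M_2)$.
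\end{proof}

\begin{discussion}
1) Compactness was used only to supply the ultrafilters in (d)$\Rightarrow$(c).

\noindent 2) By (a)$\Leftrightarrow$(f), for compact $\theta$ the relation
``ISO has a winning strategy for every parameter triple'' is already
transitive. This justifies the one-link assumption of \cite{KV23}, for the game
as defined here. We claim nothing about transitivity for a fixed triple; see
\cite{VV24}, where the game is modified to obtain a form of it.
\end{discussion}

\end{document}
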